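# Long unknotting tunnels from a trace inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cooper, Lackenby and Purcell proved that unknotting tunnels in one-cusped hyperbolic 3-manifolds can be arbitrarily long. We give a one-page proof using the Dehn filling equation and the square of a $2\times2$ matrix. The examples are the half-integer fillings of one cusp of the Whitehead link. The same computation gives explicit knots in $S^3$ with long tunnels.

## 1. Introduction

Manifolds are compact and orientable. We call one *hyperbolic* if its interior has a complete hyperbolic metric of finite volume. An *unknotting tunnel* is a properly embedded arc whose exterior is a handlebody. For such an arc $\tau$ in a one-cusped hyperbolic manifold, $\ell(\tau)$ denotes the length of its geodesic representative, truncated at both ends by the maximal cusp.

Adams [A2] asked whether $\ell(\tau)$ is universally bounded. Cooper, Lackenby and Purcell showed that it is not [CLP, Theorem 4.1]. We prove their theorem in the following explicit form.

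**Theorem 1.** *Let $X$ be the Whitehead link exterior, or any other hyperbolic manifold with two boundary tori $T,T'$ joined by an unknotting tunnel. Let $\mu,\lambda$ be a basis of $\pi_1(T')$, and let $M_n$ be the Dehn filling of $T'$ along $(2n+1)\mu+2\lambda$. For all large $n$, the manifold $M_n$ is one-cusped and hyperbolic, and it has an unknotting tunnel $\tau_n$ with*
$$\ell(\tau_n)>2\log(n/2).$$

### Previous proofs

I know of three earlier proofs that tunnels can be long.

1. The first [CLP, §4] uses Ford domains of a compression body, the density of maximally cusped structures in the boundary of its deformation space, and geometric convergence under Dehn filling.

2. The second [CLP, §6] is the shortest. It starts from a four-component link, shown to be hyperbolic by SnapPea. An arithmetic lemma selects fillings for which the cusp and a short loop cannot generate homology. Bilipschitz convergence is then used to compare short loops before and after filling.

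3. Cooper, Futer and Purcell [CFP, Theorem 1.4] estimate tunnel length, up to additive error, in all sufficiently long fillings of a manifold $X$ as above. Their result implies Theorem 1 with a different additive constant. Its proof uses the drilling theorems of Hodgson–Kerckhoff and Brock–Bromberg. They also construct knots in $S^3$ all of whose tunnels are long, with computer assistance for the explicit examples [CFP, Theorem 1.7].

### What is new

The contribution here is the proof. A tunnel represented by a matrix of small trace must be long, and for half-integer slopes the filling equation forces the trace to tend to zero. We never compare the metrics or maximal cusps of two different manifolds, and we need no computer. The only substantial input is Thurston's Dehn filling theorem, which all three earlier proofs also use.

Two ideas are borrowed. The tunnel is the one described in [CLP, §6] and called the *associated tunnel* in [CFP]. Comparing a matrix with its square is the mechanism of the infinite-volume example in [CLP, Example 3.2]. No result of either paper is used.

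Section 2 is the complete proof. Section 3 contains optional complements: knots in $S^3$, examples in which every tunnel is long, and a stricter way of measuring length.

### The Dehn filling theorem

We use the following standard form; see [T1, Chapter 4 and §5.8], [NZ] or [PP].

**Theorem (Thurston).** *Let $Y$ be hyperbolic. Let $Y_n$ be obtained by filling a fixed set of its boundary tori, where on each torus distinct $n$ give distinct slopes. Then $Y_n$ is hyperbolic for large $n$. Suppose one of these tori has basis $\mu,\lambda$ and is filled along $p_n\mu+q_n\lambda$. Then, up to conjugation, the holonomy of $Y_n$ sends $\mu$ and $\lambda$ to $z\mapsto e^{u_n}z$ and $z\mapsto e^{v_n}z$, where*
$$p_nu_n+q_nv_n=2\pi i\qquad\text{and}\qquad u_n,v_n\to0 .$$

## 2. The proof

Let $M$ be one-cusped and hyperbolic, with interior $\mathbb H^3/\Gamma$, where $\Gamma<\mathrm{PSL}(2,\mathbb C)$. Let $B$ be an open horoball covering the maximal cusp, so that distinct translates of $B$ are disjoint. Close up a tunnel $\tau$ by any path in $\partial M$, and let $g\in\Gamma$ represent the resulting loop. A lift of $\tau$ runs from $B$ to $gB$, so
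$$\ell(\tau)=\operatorname{dist}(B,gB).$$

**Lemma 2.** *If $g\in\Gamma$ and $0<|\operatorname{tr}g|<2$, then $\operatorname{dist}(B,gB)\ge-2\log|\operatorname{tr}g|$.*

*Proof.* Conjugate so that $B$ is the region above height $1$ in upper half-space. If $h\in\Gamma$ has lower-left entry $c\neq0$, then $hB$ is a Euclidean ball of diameter $1/|c|^2$ tangent to $\mathbb C$. It is disjoint from $B$, so
$$|c|\ge1\qquad\text{and}\qquad \operatorname{dist}(B,hB)=2\log|c|. \tag{1}$$

Write $g=\begin{pmatrix}a&b\\c&d\end{pmatrix}$. The elements of $\Gamma$ fixing $\infty$ form the cusp group and have trace $\pm2$, so $c\ne0$. The lower-left entry of $g^2$ is $c(a+d)\neq0$. Applying (1) to $g^2$ gives $|c|\ge1/|\operatorname{tr}g|$. Now apply (1) to $g$. ∎

**Lemma 3.** *Suppose $\partial X$ consists of tori $T,T'$ joined by an unknotting tunnel $\sigma$. Let $M$ be obtained by gluing a solid torus $V$ to $T'$. Then $M$ has an unknotting tunnel which, closed up by a suitable path in $T$, is freely homotopic to the core $\gamma$ of $V$.*

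*Proof.* Extend $\sigma$ radially into $V$ until it meets $\gamma$. The graph $\sigma\cup\gamma$ is a loop on a stem. Its exterior in $M$ is the exterior of $\sigma$ in $X$, which is a handlebody.

Slide one end of the loop down the stem and onto $T$. This edge slide does not change the exterior. It turns the graph into a single arc that runs along $\sigma$, once around $\gamma$, and back parallel to $\sigma$. Joining its two nearby endpoints in $T$ gives the loop $\sigma\gamma\sigma^{-1}$. ∎

**The Whitehead link satisfies the hypothesis of Theorem 1.** It is hyperbolic [T1, §3.3] and is a two-bridge link. Every two-component two-bridge link has an unknotting tunnel joining its components, namely the horizontal arc joining the two maxima. Indeed, above the bridge sphere the exterior of the link and this arc is a collar of the four-holed sphere. Below it is the exterior of a trivial two-string tangle, which is a genus two handlebody.

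**Proof of Theorem 1.** By Thurston's theorem, $M_n$ is hyperbolic for large $n$, with one cusp, and
$$(2n+1)u_n+2v_n=2\pi i. \tag{2}$$
Since $u_n,v_n\to0$, this gives $nu_n\to\pi i$.

Let $\tau_n$ be the tunnel from Lemma 3. It is represented by an element $g_n$ conjugate to the core of the filling. The curve $n\mu+\lambda$ meets the filling slope once, so it is homotopic to that core, suitably oriented. Hence $g_n$ is conjugate to $z\mapsto e^{nu_n+v_n}z$. By (2),
$$nu_n+v_n=\pi i-\frac{u_n}{2}.$$
Thus $g_n$ is nearly a half-turn, and
$$|\operatorname{tr}g_n|=\left|2\cosh\Big(\frac{\pi i}{2}-\frac{u_n}{4}\Big)\right|=2\left|\sinh\frac{u_n}{4}\right|\sim\frac{\pi}{2n}.$$
So $0<|\operatorname{tr}g_n|<2/n$ for large $n$, and Lemma 2 gives $\ell(\tau_n)>2\log(n/2)$. ∎

## 3. Complements

### 3.1 Knots in the 3-sphere

The same computation gives knots in $S^3$, and hence also the version for knots in homology spheres [CLP, Theorem 5.1]. As in [CFP], we fill two cusps at once.

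Let $\sigma_1,\sigma_2,\sigma_3$ be the left-handed half-twists generating the four-strand braid group. For $n\ge0$, let $L_n$ be the plat closure of $\sigma_2^{2n+2}\sigma_1^{-1}\sigma_2^{2}$. This is a two-bridge link with two unknotted components, and $L_0$ is the Whitehead link. Performing $1/2$-surgery on the component through the right-hand maximum gives back $S^3$. Let $K_n\subset S^3$ be the image of the other component.

**Corollary 4.** *For large $n$, the knot $K_n$ is hyperbolic and has an unknotting tunnel of length greater than $2\log(n/2)$.*

*Proof.* Write $L_0=K\cup K'$, where $K'$ contains the right-hand maximum. Let $J$ be a crossing circle around the two middle strands at the first crossing. These strands lie on different components, so $\operatorname{lk}(J,K')=\pm1$.

Adams [A1] proved that adding a crossing circle to a reduced alternating diagram of a prime non-split link, other than a $(2,q)$ torus link, gives a hyperbolic link. So the exterior $Y$ of $L_0\cup J$ is hyperbolic. Let $Y_n$ be its filling with coefficients $1/n$ on $J$ and $(2n+1)/2$ on $K'$.

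Perform $n$ left-handed Rolfsen twists along $J$ [R, §9H]. This removes $J$, changes $L_0$ to $L_n$, and changes the coefficient on $K'$ to
$$\frac{2n+1}{2}-n\operatorname{lk}(J,K')^2=\frac12 .$$
Thus $Y_n$ is the exterior of $K_n$. Lemma 3, applied to the exterior of $L_n$, gives a tunnel of $Y_n$ represented by the core of the filling on $K'$. Thurston's theorem, applied to $Y$, gives hyperbolicity and equation (2) for that filling. The rest of the proof of Theorem 1 applies unchanged. ∎

### 3.2 Examples in which every tunnel is long

Adams's question, like the first proof in [CLP], concerns one tunnel at a time. The second proof in [CLP] shows in addition that every tunnel of its examples is long. We can obtain this too by a suitable choice of $X$, using a standard distance argument (compare [J, §3] and [CFP, §1.1]).

The *distance* of a Heegaard splitting is the distance, in the curve graph of the splitting surface, between the sets of curves bounding essential discs on its two sides. We use four known facts.

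* **(a)** Closed genus two splittings of arbitrarily large distance exist [H, Theorem 2.7].
* **(b)** A manifold with a splitting of distance at least $3$ has no essential sphere, disc, annulus or torus [H, S]. If its boundary is a nonempty union of tori, it is therefore hyperbolic [T2].
* **(c)** A genus two Heegaard surface of distance greater than $4$ is the only genus two Heegaard surface of its manifold, up to isotopy [ST].
* **(d)** The compression body formed by adding a 1-handle to one side of $T^2\times I$ has a unique non-separating disc up to isotopy, and hence a unique core tunnel (see [BV, §2]).

**Corollary 5.** *In Theorem 1, one can choose $X$ so that $\tau_n$ is the only unknotting tunnel of $M_n$ up to isotopy.*

*Proof.* By (a), take a closed genus two splitting $H\cup_\Sigma H'$ of distance at least $7$. Let $E$ be a disc cutting $H'$ into two solid tori, and drill out their cores to get $X$. An arc dual to $E$ is an unknotting tunnel joining the two boundary tori. Drilling does not decrease the distance, so $X$ is hyperbolic by (b).

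The surface $\Sigma$ splits $M_n$ into $H$ and a compression body $C$ as in (d), and $C$ contains $E$. Let $D$ be the non-separating disc of $C$. Every separating essential disc of $C$ cuts off a solid torus, so by (d) it misses $D$ after isotopy. Thus every essential disc of $C$ is within distance $2$ of $E$, and the splitting of $M_n$ has distance at least $5$.

Any unknotting tunnel is the core tunnel of a genus two splitting. Uniqueness now follows from (c) and (d). ∎

### 3.3 Excursions into the cusp

One might also discard from the length any intermediate excursions of the geodesic into the maximal cusp. Our tunnels remain long under this convention.

Use the notation of Lemma 2, with $t=|\operatorname{tr}g|<1$. The midpoint $x$ of the shortest segment from $B$ to $gB$ lies at height $1/|c|$ above $a/c$. The point $g^{-1}x$ lies at the same height above $-d/c$. The horizontal path between them has hyperbolic length $t$, so $\operatorname{dist}(x,gx)\le t$.

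For any $h\in\Gamma$, Lemma 2 applied to $h^{-1}gh$ gives
$$-2\log t\le\operatorname{dist}(hB,ghB)\le2\operatorname{dist}(x,hB)+t .$$
So for small $t$, the subsegment of length $-2\log t-t$ centred at $x$ misses every translate of $B$. For $g=g_n$ we have $t\sim\pi/(2n)$, and this length still exceeds $2\log(n/2)$ for large $n$.
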